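# The Direct-Connectedness Function up to the Critical Intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, Kolesnikov and Matzke gave a graphical expansion of the direct-connectedness function of the random connection model for intensities below a threshold $\lambda_*$, which is always smaller than the critical intensity $\lambda_c$. We study this expansion on the whole subcritical regime. After explicit weights are inserted, it converges to the direct-connectedness function for every $\lambda<\lambda_c$, in every dimension and for every connection function.

Without weights, it converges absolutely up to and including $\lambda_c$ in high dimension, and for sufficiently spread-out models in dimension $d>8$. This is false in general: for the Gilbert graph in dimensions one and two, absolute convergence fails at every point when $\lambda$ is close to $\lambda_c$. Grouped by pivotal points, the expansion converges beyond $\lambda_*$ for every connection function.

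*Keywords*: Ornstein–Zernike equation, random connection model, graphical expansions, summation methods, lace expansion.

*MSC 2020*: 60K35, 82B43, 60G55, 40G10.

## 1 Introduction and main results

The direct-connectedness function of a percolation model is defined implicitly, through the Ornstein–Zernike equation (OZE). Coniglio, De Angelis and Forlani [6] expressed it as a formal sum over graphs without pivotal points. For the random connection model (RCM), Last and Ziesche [13] proved that the OZE has a unique solution throughout the subcritical regime. They also studied its analyticity in the intensity and justified a power series at small intensities. In high dimension, the lace expansion of Heydenreich, van der Hofstad, Last and Matzke [9] gives a different series, in terms of nested expectations.

The best quantitative result on the graphical expansion that we know of is due to Jansen, Kolesnikov and Matzke [10]. They resum the series of [6] and obtain convergence below an explicit threshold $\lambda_*$, which approaches $\lambda_c$ as the dimension grows. We ask whether their expansion represents the direct-connectedness function all the way up to $\lambda_c$.

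Let $\varphi:\mathbb R^d\to[0,1]$ be even and measurable. After rescaling space we may assume $\int\varphi=1$. The RCM $\xi$ has as its vertices a Poisson process $\eta$ of intensity $\lambda>0$, and two vertices $x,y$ are joined independently with probability $\varphi(x-y)$. Superscripts denote added vertices, and $\mathscr C$ is the cluster of $0$ in $\xi^0$, regarded as a graph.

A vertex other than $x,y$ is *pivotal* for $x\leftrightarrow y$ if it lies on every path between them. We write $x\Leftrightarrow y$ if $x\leftrightarrow y$ and there is no pivotal vertex. Set
$$\tau(x)=\mathbb P(0\leftrightarrow x\text{ in }\xi^{0,x}),\qquad \sigma(x)=\mathbb P(0\Leftrightarrow x\text{ in }\xi^{0,x}),\qquad \chi=\mathbb E|\mathscr C|=1+\lambda\int\tau .$$
Let $\lambda_c=\sup\{\lambda:\chi<\infty\}$, which is the percolation threshold [14, 5]. For $\lambda<\lambda_c$, the direct-connectedness function $g_\lambda$ is the unique bounded integrable solution of
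$$\tau=g_\lambda+\lambda\,g_\lambda*\tau. \tag{1.1}$$

**The expansion.** A $(\pm)$-graph $G$ is a graph with signed edges. Its weight $\mathbf w(G)$ is the product of $\pm\varphi(x-y)$ over its edges $xy$. Call $G$ *admissible* if it is connected, its $(+)$-edges form a connected graph $F$ containing $0$, and no edge joins two vertices outside $F$. We allow $F=\{0\}$. We call $F$ the *core* and the other vertices *satellites*. For a vertex $x\ne0$ of $F$, put
$$a(F,x)=\sum_{m\ge0}\frac{\lambda^m}{m!}\int\sum_G\mathbf w(G)\,d\vec y,$$
where $G$ runs over the admissible graphs with core $F$ and satellites $y_1,\dots,y_m$ that have no pivotal vertex for $0\leftrightarrow x$ when signs are ignored. The expansion of [10] is $\sum_{r\ge0} g_r$, where
$$g_r(x)=\frac{\lambda^r}{r!}\int\sum_F a(F,x)\,d\vec x \tag{1.2}$$
and $F$ runs over the connected graphs on $\{0,x,x_1,\dots,x_r\}$.

One may also group the terms by the pivotal points of the core. Let $p(u_0,\dots,u_n)$ be the probability that $u_0\leftrightarrow u_n$ in $\xi^{u_0,\dots,u_n}$ with pivotal points exactly $u_1,\dots,u_{n-1}$, in this order. Section 3 shows that the grouping leads to
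$$\kappa(u_0,\dots,u_n)=\sum_{0=i_0<\dots<i_l=n}(-1)^{l-1}\prod_{j=1}^l p(u_{i_{j-1}},\dots,u_{i_j}),\qquad g^{(k)}(x)=\lambda^k\int\kappa(0,u_1,\dots,u_k,x)\,d\vec u. \tag{1.3}$$

We measure absolute convergence by three majorants.

- $g^{\rm gr}$ is $\sum_r g_r$ with $|a(F,x)|$ in place of $a(F,x)$.
- $g^{\rm dec}$ is defined likewise, but the modulus is taken after summing over all $F$ with the same pivot decomposition. This is the partition of the vertices into the pivotal points and the segments between them.
- $g^{\rm piv}$ is $\sum_kg^{(k)}$ with $|\kappa|$ in place of $\kappa$.

For $\lambda<\lambda_c$ they satisfy $g^{\rm piv}\le g^{\rm dec}\le g^{\rm gr}$. The main theorem of [10] states that $g^{\rm dec}$ is finite for $\lambda<\lambda_*$ and integrable for $\lambda<\tilde\lambda_*$, and that the sum is then $g_\lambda$. Here
$$\lambda_*=\sup\Big\{\lambda:\sup_x\sum_{k\ge1}\lambda^{k-1}\sigma^{*k}(x)<\infty\Big\},\qquad\tilde\lambda_*=\sup\Big\{\lambda:\lambda\int\sigma<1\Big\}.$$
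We show in Lemma 6.3 that $\lambda_*=\tilde\lambda_*<1\le\lambda_c$.

For $K\geq1$, let $Z_1,Z_2,\dots$ be independent with $\mathbb P(Z_i=j)=(1-e^{-K})^j/(jK)$ for $j\ge1$, and put
$$w_{n,K}(j)=\mathbb P(Z_1+\dots+Z_j\le n).$$
We write $\|f\|=\int|f|+\sup|f|$.

**Theorem 1.1** (The whole subcritical regime). *Let $d$ and $\varphi$ be arbitrary and let $\lambda<\lambda_c$. Let $(f_j)$ be either $(g_j)$ or $(g^{(j)})$. There is $C=C(\varphi,\lambda)$ such that for all $K\ge16e^\lambda\chi^3$ and all $n\ge0$,*
$$\Big\|g_\lambda-\sum_{j=0}^n w_{n,K}(j)f_j\Big\|\le C\exp\big(K-\tfrac13ne^{-K}\big).$$

**Theorem 1.2** (Absolute convergence up to the critical point). *Suppose that one of the following holds.*

*(i) $\varphi$ is the indicator of the ball of volume one, or the standard Gaussian density, and $d$ is sufficiently large.*

*(ii) $\varphi=L^{-d}h(\cdot/L)$ for an even probability density $h\le1$ of finite variance, $d>8$, and $L$ is sufficiently large.*

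*(iii) $\varphi=L^{-d}h(\cdot/L)$ for the probability density $h\propto(|x|\vee1)^{-d-\alpha}$, where $0<\alpha<2$, $d>4\alpha$, and $L$ is sufficiently large.*

*Then $\sup g^{\rm gr}$ and $\lambda\int g^{\rm gr}$ are bounded by an absolute constant for all $\lambda\le\lambda_c$, and $\sum_rg_r$ solves (1.1) for all $\lambda\le\lambda_c$.*

**Theorem 1.3** (Convergence beyond $\lambda_*$). *Let $d$ and $\varphi$ be arbitrary. Put $q=\varphi\cdot(\sigma*\varphi)$ and $\Delta=e^{-\lambda}\iint q(x)(1-\varphi(x+y))q(y)\,dx\,dy$. If $\lambda<\lambda_c$ and*
$$\lambda^4\Big(\big(\textstyle\int\sigma\big)^4-\Delta\Big)<1, \tag{1.4}$$
*then $\|g^{\rm piv}\|<\infty$ and $g_\lambda=\sum_kg^{(k)}$. Condition (1.4) holds on $(0,\lambda_*+\varepsilon)$ for some $\varepsilon>0$.*

**Theorem 1.4** (Divergence in low dimension). *Let $d\in\{1,2\}$ and let $\varphi$ be the indicator of a ball. For all $\lambda<\lambda_c$ sufficiently close to $\lambda_c$, we have $g^{\rm piv}(x)=g^{\rm dec}(x)=\infty$ for every $x\neq0$. For $d=1$, where $\lambda_c=\infty$, the sequence $\int g^{(k)}$ is moreover unbounded for all large $\lambda$.*

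Some comments are in order.

- For fixed $K$, the successive differences of the sums in Theorem 1.1 form a geometrically convergent series for $g_\lambda$. The choice $K=\frac12\log n$ gives weights that depend on none of $d,\varphi,\lambda$. They tend to $1$ for each fixed $j$, and the error is $O(\sqrt n\,e^{-\sqrt n/3})$ at every subcritical intensity.
- Theorem 1.2 closes the gap between $\lambda_*$ and $\lambda_c$ in high dimension, with a stronger form of absolute convergence than in [10].
- By Theorem 1.4, the main theorem of [10] does not hold with $\lambda_c$ in place of $\lambda_*$, and the weights in Theorem 1.1 cannot in general be removed from the series $\sum_k g^{(k)}$.
- Theorem 1.3 concerns $g^{\rm piv}$, so it does not contain the statement of [10] about $g^{\rm dec}$. Our proofs do not use that statement; see Section 7.

**Outline of the paper.** Section 2 collects notation and standard tools. Section 3 identifies the expansion with an inverse in an algebra of measures on graphs. Theorem 1.1 is proved in Section 4, Theorem 1.2 in Section 5, and Theorems 1.3 and 1.4 in Section 6. Section 7 discusses earlier work and what remains open.

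## 2 Fixing notation

### 2.1 General notation

We write $\hat f(\theta)=\int e^{i\theta\cdot x}f(x)\,dx$ and $\bar\varphi(y,A)=\prod_{a\in A}(1-\varphi(y-a))$. The measure $S=\delta_0+\lambda\tau$ on $\mathbb R^d$ has mass $\chi$. Splitting off the first edge of a path gives $\tau\le\varphi*S$. The letters $c,C$ denote positive constants that may change from line to line.

### 2.2 Measures on graphs

Let $\mathbb M$ be the set of pairs $\gamma=(F,x)$, where $F$ is a finite connected graph in $\mathbb R^d$ containing the *root* $0$, and the *mark* $x$ is a vertex of $F$. To form the product $(F,x)(F',x')$, translate $F'$ by $x$, identify its root with the mark of $F$, and mark $x+x'$. Other vertices stay distinct even if they share a position. The one-vertex graph is the unit.

The *degree* of $\gamma$ is $n(\gamma)=|V(F)|-1$. Let $D(\gamma)=0$ if the mark is the root, and otherwise let $D(\gamma)$ be one plus the number of pivotal points for $0\leftrightarrow x$. Both $n$ and $D$ are additive under products.

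The finite signed measures on $\mathbb M$ form a Banach algebra under convolution, with norm $\|\cdot\|_{\rm TV}$. It is contained in the algebra of *formal sums*, which have a finite signed measure in each degree. A formal sum with nonzero part of degree zero has a unique two-sided formal inverse, given by a geometric series. We identify $\gamma$ with the point mass at $\gamma$.

### 2.3 The random connection model

We use the Mecke equation and the FKG inequality [12], together with three standard facts.

**The law of the cluster** [13, Proposition 3.1]. With respect to $\frac{\lambda^n}{n!}d\vec x$, the probability that $\mathscr C$ is a given connected graph $F$ on $\{0,x_1,\dots,x_n\}$ has density
$$\prod_{xy\in E(F)}\varphi(x-y)\prod_{xy\notin E(F)}(1-\varphi(x-y))\;\exp\Big(-\lambda\int\big(1-\bar\varphi(y,V(F))\big)dy\Big). \tag{2.1}$$
In particular, for $\lambda<\lambda_c$, moving the origin to a uniformly chosen vertex preserves the law of $\mathscr C$.

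**Thinning.** For a finite set $A$, toss a coin with success probability $\varphi(y-a)$ for each $y\in\eta$ and $a\in A$. Deleting the points with a success gives the graph $\xi_A$. Added points are not thinned. The computation behind (2.1) gives the *Markov property*: given that the cluster of an added point in $\xi_A$ has vertex set $B$, the remaining graph is distributed as $\xi_{A\cup B}$.

**Diagram bounds.** The BK inequality [9, Theorem 2.1] bounds the probability that increasing events occur on disjoint sets of Poisson points by the product of their probabilities. With the Mecke equation, it bounds an expected sum over vertices joined by internally disjoint paths by an integral with one factor for each path.

We use this for trees, possibly with one extra closing edge. A path of arbitrary length contributes a *line* $S$, a path of positive length contributes $\lambda\tau$, an edge contributes $\lambda\varphi$, and the closing edge contributes $\varphi$. As in [2], this gives $\mathbb E|\mathscr C|^j\le(2j-3)!!\,\chi^{2j-1}$, and hence
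$$\mathbb E\big[|\mathscr C|^2e^{t|\mathscr C|}\big]\le\chi^3(1-2t\chi^2)^{-3/2}\le3\chi^3\qquad\text{for }0\le t\le1/(4\chi^2). \tag{2.2}$$

## 3 Fixing ideas: The expansion as an inverse

Define the formal sums
$$\mathsf S=\mathbb E\Big[\sum_{x\in\mathscr C}(\mathscr C,x);|\mathscr C|<\infty\Big],\qquad\mathsf m=\mathbb E\big[(\mathscr C,0);|\mathscr C|<\infty\big],\qquad\mathsf T=\mathsf S-\mathsf m,$$
$$\mathsf G=\sum_{r\ge0}\frac{\lambda^{r+1}}{r!}\iint\sum_Fa(F,x)\,(F,x)\,d\vec x\,dx .$$
Thus $\|\mathsf G\|_{\rm TV}=\lambda\int g^{\rm gr}$. Both $\mathsf S$ and $\mathsf m$ equal $e^{-\lambda}$ in degree zero.

**Proposition 3.1** (The expansion as an inverse). *For every $\lambda>0$,*
$$\mathsf G=\mathsf T\mathsf S^{-1}\mathsf m=\mathsf m-\mathsf m\mathsf S^{-1}\mathsf m=\sum_{l\ge1}(-1)^{l-1}\mathsf T(\mathsf m^{-1}\mathsf T)^{l-1}. \tag{3.1}$$

*Proof.* Given a class of admissible graphs with a marked core vertex, integrate the weights over the satellites and record the marked core, as in the definition of $\mathsf G$. For a core with $n$ vertices, the absolute weights add up to at most $2^{n^2}e^{\lambda2^n}\prod_{xy\in E(F)}\varphi(x-y)$. This is integrable over the core vertices, so rearrangements within one degree are justified.

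For the class of all admissible graphs, the sum over $(-)$-edges and satellites gives exactly (2.1). This class therefore yields $\mathsf S$, and the subclass with mark $0$ yields $\mathsf m$.

Call a graph with mark $x\ne0$ *bare* if it has no pivotal vertex and each component left after deleting $0$ and $x$ is adjacent to both. Let $\mathsf B$ be the formal sum of the bare admissible graphs.

Take an admissible graph with mark $x\neq0$ and pivotal points $u_1,\dots,u_j$, ignoring signs, and set $u_0=0$, $u_{j+1}=x$. All $u_i$ lie in the core, because the core connects $0$ to $x$. After they are deleted, each component is adjacent either to a single $u_i$ or to two consecutive ones. The graph therefore factors uniquely as $R_0B_0R_1\cdots B_jR_{j+1}$, where the $B_i$ are bare and the $R_i$ are marked at their roots.

The factors are admissible, every product of such factors is admissible, and weights multiply. Hence
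$$\mathsf G=\mathsf m\mathsf B\mathsf m,\qquad\mathsf S=\sum_{j\ge0}\mathsf m(\mathsf B\mathsf m)^j .$$
It follows that $\mathsf T=\mathsf G\mathsf m^{-1}\mathsf S$, which together with $\mathsf S=\mathsf m+\mathsf T$ gives (3.1). ∎

The decomposition works at a fixed position of the mark. So the resulting identities between densities hold for every $x\ne0$.

Let $g_{r,k}$ be the part of (1.2) in which $F$ has $k$ pivotal points. Put
$$g(z,s)=\sum_{r,k}z^rs^kg_{r,k},\qquad m(z)=\mathbb E\big[z^{|\mathscr C|-1};|\mathscr C|<\infty\big].$$
Let $\tau(z,s;x)$ be the expectation of $z^{r}s^{k}$ on the event that $0\leftrightarrow x$ in a finite cluster of $\xi^{0,x}$, where the cluster has $r+2$ vertices and $k$ pivotal points. The homomorphism $\gamma\mapsto z^{n(\gamma)}s^{D(\gamma)}\delta_x$ sends $\mathsf S$ to
$$S(z,s)=m(z)\delta_0+\lambda zs\,\tau(z,s),$$
and it sends (3.1) to the identity of formal power series
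$$g(z,s)*S(z,s)=m(z)\,\tau(z,s). \tag{3.2}$$

We can also record the positions $\vec u$ of the pivotal points, which concatenate under products. Let $\kappa_z(\vec u)$ and $p_z(\vec u)$ be the corresponding densities for $\mathsf G$ and $\mathsf T$, with $z$ counting the other core vertices. The last form of (3.1) says that $\kappa_z$ is given by the first formula in (1.3), with $p_z$ in place of $p$ and an extra factor $m(z)^{1-l}$.

For $\lambda<\lambda_c$ we have $m(1)=1$ and $p_1=p$. If the series $\kappa_z(\vec u)$ converges absolutely at $z=1$, then clearing denominators shows that its sum there is $\kappa(\vec u)$. This proves $g^{\rm piv}\le g^{\rm dec}$. The inequality $g^{\rm dec}\le g^{\rm gr}$ is the triangle inequality.

Finally, (1.3) and the Mecke equation give, as formal power series in $s$,
$$\sum_ks^kg^{(k)}=\tau(1,s)*S(1,s)^{-1}. \tag{3.3}$$

## 4 The whole subcritical regime

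Throughout this section $\lambda<\lambda_c$. We show that (3.2) and (3.3) can be solved in a complex neighbourhood of $[0,1]$, and then sum the Taylor series along this interval.

**Lemma 4.1** (Positivity). *For $z,s\in[0,1]$, the Fourier transform of $S(z,s)$ is at least $e^{-\lambda}$ everywhere.*

*Proof.* For $x,y\in\mathscr C$, let $D(x,y)$ be defined like $D$, with root $x$ and mark $y$. Moving the origin to a uniform vertex, we get
$$\widehat{S(z,s)}(\theta)=\mathbb E\Big[\frac{z^{|\mathscr C|-1}}{|\mathscr C|}\sum_{x,y\in\mathscr C}s^{D(x,y)}e^{i\theta\cdot(y-x)}\Big].$$
The edges of $\mathscr C$ are partitioned into blocks, that is, maximal 2-connected subgraphs and bridges. Every self-avoiding path from $x$ to $y$ uses the same $D(x,y)$ blocks.

Retain each block independently with probability $s$. Then $s^{D(x,y)}$ is the probability that $x$ and $y$ remain connected. The matrix $(s^{D(x,y)})$ is thus an average of indicator matrices of equivalence relations, and so it is positive semidefinite. The random variable in the expectation is therefore nonnegative. It equals $1$ on the event $|\mathscr C|=1$, which has probability $e^{-\lambda}$. ∎

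**Lemma 4.2** (Summation). *Let $f$ be a Banach-space-valued analytic function on the $\varepsilon$-neighbourhood of $[0,1]$, with norm at most $C_0$ and Taylor coefficients $f_j$ at $0$. For $K\ge\max(1,2/\varepsilon)$,*
$$\Big\|f(1)-\sum_{j\le n}w_{n,K}(j)f_j\Big\|\le2C_0\exp\big(K-\tfrac13ne^{-K}\big).$$

*Proof.* Let $\Psi(t)=\mathbb Et^{Z_1}=-K^{-1}\log(1-(1-e^{-K})t)$ and $R=1+\frac12e^{-K}$. For $|t|\le R$, the argument of the logarithm has positive real part and modulus in $[\frac12e^{-K},2]$. Hence $\Psi(t)$ is within distance $K^{-1}((\log2)^2+\pi^2/4)^{1/2}<2/K$ of $[0,1]$.

So $f\circ\Psi$ is analytic on $|t|\le R$. Its $i$-th Taylor coefficient is $\sum_j\mathbb P(Z_1+\dots+Z_j=i)f_j$, and by Cauchy's estimate it has norm at most $C_0R^{-i}$. Now use $\Psi(1)=1$, sum this bound over $i>n$, and note that $\log R\ge\frac13e^{-K}$. ∎

*Proof of Theorem 1.1.* Put $\varepsilon=e^{-\lambda}/(8\chi^3)$, and let $\Omega$ be the closed $\varepsilon$-neighbourhood of $[0,1]$. By (2.2), the map $z\mapsto S(z,1)$ is analytic near $\Omega$, with values in the Banach algebra $\mathbb C\delta_0\oplus L^1$, and its derivative has norm at most $3\chi^3$ on $\Omega$.

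By Lemma 4.1, the Fourier transform of $S(z,1)$ has modulus at least $e^{-\lambda}-3\chi^3\varepsilon>e^{-\lambda}/2$ for $z\in\Omega$. The same holds for its limit $m(z)$ at infinity. By Wiener's lemma, $S(z,1)$ is invertible in this algebra, and the inverse is analytic near $\Omega$.

The cluster of $0$ in $\xi^{0,x}$ is contained in the union of the clusters of $0$ in $\xi^0$ and of $x$ in $\xi^x$. By Cauchy–Schwarz and (2.2), the $j$-th Taylor coefficient of $\tau(z,1)$ therefore has norm $\|\cdot\|$ at most $Ce^{-\varepsilon j}$. Since $1+\varepsilon<e^\varepsilon$, the function
$$f(z)=m(z)\,\tau(z,1)*S(z,1)^{-1}$$
is analytic near $\Omega$ in this norm. Its Taylor coefficients are the $g_r$ by (3.2), and $f(1)$ solves (1.1). Lemma 4.2 gives the claim for $(g_r)$.

Since $D\le|\mathscr C|$, the same estimates apply to $s\mapsto\tau(1,s)*S(1,s)^{-1}$. By (3.3), this gives the claim for $(g^{(k)})$. ∎

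## 5 Absolute convergence in high dimension

Define the square diagram
$$\beta=\sup_x\,(\varphi^{*3}*S^{*4})(x).$$

**Proposition 5.1** (Bound on the inverse). *There are absolute constants $\beta_0>0$ and $C$ such that $\|\mathsf S^{-1}\|_{\rm TV}\le C$ whenever $\lambda<\lambda_c$, $\lambda\le2$ and $\beta\le\beta_0$.*

In Sections 5.1 and 5.2 we assume $\lambda<\lambda_c$, $\lambda\le2$ and $\beta\le1$, and all constants are absolute. From $\tau\le\varphi*S$ we get $S^{*4}\le\delta_0+4\lambda\,\varphi*S^{*4}$, and so
$$\varphi^{*2}*S^{*4}\le C,\qquad\varphi*S^{*4}\le C. \tag{5.1}$$

### 5.1 A lace expansion for measures

Let $\mathscr C_A$ be the cluster of $0$ in $\xi_A^0$, and define $\mathsf S_A$ and $\mathsf m_A$ from it. Let $\mathscr C_A+v$ be this graph with an added vertex $v$ and its random edges. Put
$$\mathsf s_A=\lambda\int\bar\varphi(v,A)\,\mathbb E\big[(\mathscr C_A+v,v);0\Leftrightarrow v\big]dv,\qquad\mathsf Q_A=1+\lambda\int\bar\varphi(v,A)\,\mathbb E\big[(\mathscr C_A+v,v);0\leftrightarrow v\big]dv .$$
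We omit the index when $A=\varnothing$. For $\gamma=(F,x)$, set $A\circ\gamma=\big(A\cup(V(F)\setminus\{x\})\big)-x$ and $[\gamma]=\varnothing\circ\gamma$.

Cut a marked cluster at its first pivotal point, or at the mark if there is no pivotal point. The Mecke equation and the Markov property give
$$\mathsf S_A=\mathsf m_A+\int\mathsf s_A(d\omega)\,\omega\,\mathsf S_{A\circ\omega},\qquad\mathsf Q_A=1+\int\mathsf s_A(d\omega)\,\omega\,\mathsf Q_{A\circ\omega}. \tag{5.2}$$
Iterating, with $\gamma_i=\omega_1\cdots\omega_i$ and $\gamma_0=1$,
$$\mathsf S_A=\sum_{n\ge0}\int\prod_{i=1}^n\mathsf s_{A\circ\gamma_{i-1}}(d\omega_i)\;\gamma_n\,\mathsf m_{A\circ\gamma_n}.$$
The same formula without its last factor gives $\mathsf Q_A$. Now remove $A$ from one factor at a time, from right to left. The telescoping sum is
$$\mathsf S_A=\mathsf S-\mathsf J_A-\int\mathsf K_A(d\gamma)\,\gamma\,\mathsf S_{[\gamma]}, \tag{5.3}$$
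where
$$\mathsf J_A=\int\mathsf Q_A(d\gamma)\,\gamma\,(\mathsf m_{[\gamma]}-\mathsf m_{A\circ\gamma}),\qquad\mathsf K_A=\int\mathsf Q_A(d\gamma)\,\gamma\,(\mathsf s_{[\gamma]}-\mathsf s_{A\circ\gamma}).$$
All of these measures are finite, since $\mathsf S_A$, $\mathsf Q_A$ and $\mathsf s_A$ have mass at most $\chi$.

For $N\ge0$, define
$$\Pi_N=\int\mathsf s(d\gamma_0)\,\mathsf K_{[\gamma_0]}(d\gamma_1)\cdots\mathsf K_{[\gamma_{N-1}]}(d\gamma_N)\;\gamma_0\cdots\gamma_N .$$
Let $\mathsf R_N$ and $\mathsf E_N$ be the same integral with an extra right factor $\mathsf J_{[\gamma_N]}$ and $\mathsf S_{[\gamma_N]}$, respectively. Inserting (5.3) repeatedly into (5.2), we obtain
$$\mathsf S=\mathsf m+\sum_{N<n}(-1)^N(\Pi_N\mathsf S-\mathsf R_N)+(-1)^n\mathsf E_n. \tag{5.4}$$

### 5.2 Diagrammatic bounds

**Lemma 5.2** (Bounds on the coefficients). *We have $\|\Pi_0\|_{\rm TV}\le C$. For $N\ge1$, each of $\|\Pi_N\|_{\rm TV}$, $\|\mathsf R_{N-1}\|_{\rm TV}$ and $\chi^{-1}\|\mathsf E_N\|_{\rm TV}$ is at most $(C\sqrt\beta)^N$.*

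*Proof.* Given $u\in\mathscr C$, let $\mathscr C'$ be an independent copy of $\mathscr C$ rooted at $u$. For a function $\psi\ge0$ define
$$\mathcal L\psi(a)=2\lambda\,\mathbb E\sum_{u\in\mathscr C}\int dv\;\mathbf 1\{u\Leftrightarrow v\text{ in }\mathscr C'+v\}\sum_{c\in(\mathscr C'+v)\setminus\{u\}}\varphi(a-c)\sum_{b\in\mathscr C\cup\mathscr C'}\psi(b-v).$$
Let $\psi_1$ be this expression with the last sum replaced by $1$, plus $2\lambda\,\varphi*S*\tau$. We claim that
$$\int|\mathsf K_A|(d\gamma)\sum_{b\in[\gamma]}\psi(b)\le\sum_{a\in A}\mathcal L\psi(a),\qquad\|\mathsf K_A\|_{\rm TV}+\|\mathsf J_A\|_{\rm TV}\le\sum_{a\in A}\psi_1(a). \tag{5.5}$$

To see this, let $u$ be the mark of the first factor $\gamma$ in the definition of $\mathsf K_A$. Construct $\mathsf s_{[\gamma]}$ and $\mathsf s_{A\circ\gamma}$ by thinning one graph $\mathscr C'+v$ with the same coins. Both outcomes are subgraphs of $\mathscr C'+v$, and neither contributes unless $u\Leftrightarrow v$ there. They differ only if a coin succeeds between some $a\in A$ and some vertex $c\ne u$ of $\mathscr C'+v$.

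The resulting bound increases with the vertex set of $\gamma$. By monotonicity of thinning and the Mecke equation, we may then replace the integral against $\mathsf Q_A$ by $\mathbb E\sum_{u\in\mathscr C}$. The same coupling applies to $\mathsf J_A$, which proves (5.5).

Set $X(\psi)=\sup S^{*2}*\psi$ and $Y(\psi)=\sup\varphi*S^{*2}*\psi\le X(\psi)$. We next show that
$$X(\mathcal L\psi)\le C\big(Y(\psi)+\beta X(\psi)\big),\qquad Y(\mathcal L\psi)\le C\beta X(\psi). \tag{5.6}$$
If $u\Leftrightarrow v$, then $uv$ is an edge or $u$ and $v$ lie on a cycle. Write $X,Y$ for $X(\psi),Y(\psi)$. Below, $\nu$ denotes a measure on $\mathbb R^d$.

*Case 1: $uv$ is an edge and $c\ne v$.* Integrating over $v$ replaces $\psi(b-v)$ by $\lambda(\varphi*\psi)(b-u)$. Let $t$ be the point where a path to $b$ branches off. It lies on the path from $0$ to $u$ if $b\in\mathscr C$, and on the path from $u$ to $c$ if $b\in\mathscr C'$. After the sum over $b$, the line between $t$ and $u$ carries the factor $\lambda(S*\varphi*\psi)(t-u)$, so it has mass at most $2Y$.

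If $t\ne c$, what remains is a line $S$ starting at $0$ and a line $\lambda\tau$ ending at $c$. If $t=c$, the line from $u$ to $t$ is itself $\lambda\tau$, and we bound the factor it carries by $2Y$. Since $\tau\le\varphi*S$, this case contributes at most $\varphi^{*2}*S^{*2}*\nu$, where $\nu$ has mass at most $CY$.

*Case 2: $uv$ is an edge and $c=v$.* Let $t$ be the branch point of $b$ on the path from $0$ to $u$ if $b\in\mathscr C$, and let $t=u$ otherwise. Using $v-t$ as a variable, the contribution is at most $\varphi*S*\nu$ with
$$\nu(dy)=C(\varphi*S)(y)\,(S*\psi)(-y)\,dy .$$
The mass of $\nu$ is at most $CY$, which we use to bound $X(\mathcal L\psi)$. The contribution is also at most $CX\,\varphi^{*2}*S^{*2}$, which we use to bound $Y(\mathcal L\psi)$.

*Case 3: $u$ and $v$ lie on a cycle.* We first bound a cycle $u,x_1,x_2,\dots,x_l$ with at most three further marked vertices. Isolate the edges $ux_1$, $x_1x_2$ and $x_lu$. The marks cut the rest of the cycle into at most four lines, and there are boundedly many ways to place them. The total weight is therefore at most $C\beta$.

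Join $c$ to the cycle by a path, which meets it at $r$. The path to $b$ branches off at a point $t$, and the sum over $b$ gives the factor $(S*\psi)(t-v)$. There are three possibilities.

- If $t$ is on the cycle, we bound this factor by $X$.
- If $t$ is on the path from $0$ to $u$, the line between $t$ and $u$, with this factor, has mass at most $X$.
- If $t$ is on the path from $r$ to $c$, the same holds for the line between $r$ and $t$.

In each situation the cycle carries at most the marks $v,r,t$, and what remains is a line starting at $0$ and a line ending at $c$. The contribution is at most $\varphi*S^{*2}*\nu$, where $\nu$ has mass at most $C\beta X$.

The three cases, the definition of $\beta$ and (5.1) give (5.6).

Without the sum over $b$, the same case distinction gives $\psi_1\le C\varphi^{*2}*S^{*2}+\varphi*S^{*2}*\nu$, with $\nu$ of mass at most $C\beta$. Hence $X(\psi_1)\le C$ and $Y(\psi_1)\le C\beta$. Distinguishing an edge from a cycle once more,
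$$\|\mathsf s\|_{\rm TV}\le\lambda+C\beta,\qquad\int\mathsf s(d\gamma)\sum_{b\in[\gamma]}\psi(b)\le\lambda Y(\psi)+C\beta X(\psi). \tag{5.7}$$

Let $W=Y+\sqrt\beta X$. Then $W(\psi_1)\le C\sqrt\beta$, and (5.6) gives $W(\mathcal L\psi)\le C\sqrt\beta\,W(\psi)$. By (5.5) and (5.7), each of the three quantities in the lemma is at most $CW(\mathcal L^{N-1}\psi_1)$. ∎

**Lemma 5.3** (The cluster law is invertible). *There is a measure $\mathsf m_0$ with $\|\mathsf m_0^{-1}\|_{\rm TV}\le e^4$ and $\|\mathsf m-\mathsf m_0\|_{\rm TV}\le C\beta$.*

*Proof.* Join $0$ to a point $y$ of density $\varphi$, attach an independent copy of $\mathscr C$ at $y$, and mark $0$. Let $\mathsf e$ be the law of this graph, and put $\mathsf m_0=\exp(\lambda(\mathsf e-1))$. Its inverse $\exp(\lambda(1-\mathsf e))$ has norm at most $e^{2\lambda}$.

The measure $\mathsf m_0$ is the law of the graph obtained by joining $0$ to the points $y_i$ of a Poisson process of intensity $\lambda\varphi$ and attaching independent clusters $\mathscr C_i$ at these points.

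By the Markov property, we obtain $\mathscr C$ from the same data as follows. Successively thin $\mathscr C_i\setminus\{y_i\}$ by $0$ and by the clusters already constructed, and keep the component of $y_i$. Then toss coins for the edges from $y_i$ to the earlier clusters.

The two graphs agree unless a coin succeeds between two different $\mathscr C_i$, or between $0$ and some $\mathscr C_i\setminus\{y_i\}$. The expected number of such successes is at most
$$\lambda^2(\varphi^{*3}*S^{*2})(0)+\lambda^2(\varphi^{*2}*\tau)(0)\le8\beta .\qquad∎$$

*Proof of Proposition 5.1.* For small $\beta$, Lemma 5.2 allows us to let $n\to\infty$ in (5.4). We get $(1-\Pi)\mathsf S=\mathsf m-\mathsf R$ with $\|\Pi\|_{\rm TV}\le C$ and $\|\mathsf R\|_{\rm TV}\le C\sqrt\beta$.

By Lemma 5.3 and a Neumann series, $\mathsf m-\mathsf R$ has an inverse of norm at most $2e^4$. Hence $(\mathsf m-\mathsf R)^{-1}(1-\Pi)$ is a left inverse of $\mathsf S$ of bounded norm. It must agree with the formal inverse. ∎

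### 5.3 Proof of Theorem 1.2

Set $\alpha=2$ in cases (i) and (ii), and $L=1$ in case (i). We use the following results of [9, Proposition 1.1, Theorems 1.2 and 1.3]. They hold for large $d$ in case (i) and for large $L$ otherwise, with constants independent of that parameter.

- We have $\lambda_c\le2$, and there is no infinite cluster at $\lambda_c$.
- For $\lambda<\lambda_c$, we have $|\hat S|\le C/(1-\hat\varphi)$.
- For some $b>0$, we have $1-\hat\varphi(\theta)\ge c(L|\theta|)^\alpha$ when $|\theta|\le b/L$, and $1-\hat\varphi(\theta)\ge c$ otherwise.
- In case (i), $\varphi^{*4}(0)\to0$ as $d\to\infty$.

Fourier inversion and Cauchy–Schwarz give
$$\beta\le C\big(\varphi^{*2}(0)\,\varphi^{*4}(0)\big)^{1/2}+C\int_{|\theta|\le b/L}(L|\theta|)^{-4\alpha}\frac{d\theta}{(2\pi)^d}.$$
In cases (ii) and (iii) both terms are $O(L^{-d})$, because $d>4\alpha$. In case (i) both tend to zero, the second because the area of the unit sphere decays faster than exponentially in $d$. So Proposition 5.1 applies to all $\lambda<\lambda_c$.

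The second form of (3.1) gives $\lambda\int g^{\rm gr}\le1+\|\mathsf S^{-1}\|_{\rm TV}$. The first form and $\tau\le1$ give $\sup g^{\rm gr}\le\|\mathsf S^{-1}\|_{\rm TV}$. Each $a(F,x)$ is continuous in $\lambda$, so Fatou's lemma extends both bounds to $\lambda_c$.

For $\lambda\le\lambda_c$, set $s=1$ in (3.2) and let $z\uparrow1$. Since clusters are finite, $m(z)\to1$ and $\tau(z,1)\to\tau$ boundedly. Dominated convergence gives (1.1). ∎

## 6 Grouping by pivotal points

Let $\lambda<\lambda_c$. Fix $u_0,\dots,u_n$ and put $\sigma_j=\sigma(u_j-u_{j-1})$. If some $\sigma_j$ vanishes, then $\kappa=0$. Otherwise, define an upper triangular matrix by
$$M_{ii}=1,\qquad M_{ij}=\frac{p(u_i,\dots,u_j)}{\sigma_{i+1}\cdots\sigma_j}\quad(i<j).$$
Then $M_{i,i+1}=1$, and (1.3) reads
$$\kappa(u_0,\dots,u_n)=-(M^{-1})_{0n}\,\sigma_1\cdots\sigma_n. \tag{6.1}$$

### 6.1 Convergence beyond $\lambda_*$

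**Lemma 6.1** (Monotonicity). *For $i\le j-2$, we have $M_{ij}\le(1-\varphi(u_j-u_{j-2}))M_{i,j-1}$.*

*Proof.* Let $B$ be the cluster of $u_i$ in $\xi^{u_i,\dots,u_{j-2}}$. The event defining $p(u_i,\dots,u_j)$ implies three things.

1. The event defining $p(u_i,\dots,u_{j-1})$ occurs. This is determined by $B$ and its edges to $u_{j-1}$.
2. There is no edge $u_{j-2}u_j$.
3. We have $u_{j-1}\Leftrightarrow u_j$ outside $B$.

Given the first, the other two are independent. By the Markov property, the third has conditional probability at most $\sigma_j$. ∎

Define a time-inhomogeneous Markov chain $(I_j)$ as follows. If $I_{j-1}=i$, then $I_j=i$ with probability $M_{ij}/M_{i,j-1}$, where $0/0=0$, and $I_j=j$ otherwise. Let $U_{ij}=\mathbb P(I_j=j\mid I_i=i)$ for $i\le j$.

**Lemma 6.2** (A renewal representation). *We have $\kappa(u_0,\dots,u_n)=(U_{1n}-U_{0n})\,\sigma_1\cdots\sigma_n$.*

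*Proof.* Partitioning according to the value of $I_j$ gives $\sum_{l=i}^jU_{il}M_{lj}=1$. So $UM$ is the upper triangular matrix of ones, and $(M^{-1})_{0n}=U_{0n}-U_{1n}$. Now use (6.1). ∎

**Lemma 6.3** (The thresholds). *We have $\Delta>0$ and $\lambda_*=\tilde\lambda_*<1\le\lambda_c$. The map $\lambda\mapsto\int\sigma$ is continuous on $(0,\lambda_c)$.*

*Proof.* The inequality $\tau\le\varphi*S$ iterates to $\tau\le\sum_{k\ge1}\lambda^{k-1}\varphi^{*k}$, so $\lambda_c\ge1$. In the monotone coupling, $\sigma$ is left-continuous in $\lambda$ because a double connection has a finite witness. It is right-continuous below $\lambda_c$ because clusters are finite. Dominated convergence gives continuity of $\int\sigma$.

Since $|\hat\varphi|<1$ away from $0$, we have $\varphi^{*3}(0)<\varphi^{*2}(0)\le1$. Thus
$$\iint\varphi(x)\,(1-\varphi(x+y))\,\varphi(y)\,dx\,dy>0. \tag{6.2}$$
Two common neighbours create a double connection, so
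$$\sigma\ge\varphi+(1-\varphi)\,\mathbb P\big(\mathrm{Poisson}(\lambda\varphi^{*2})\ge2\big).$$
By (6.2), $\int\sigma>1$, and left-continuity at $\lambda=1$ gives $\tilde\lambda_*<1$. The same bound shows that $\sigma>0$ near the origin. Hence $q>0$ almost everywhere on $\{\varphi>0\}$, and (6.2) gives $\Delta>0$.

The inequality $\tilde\lambda_*\le\lambda_*$ follows from $\sigma\le1$. Conversely, suppose $\lambda\int\sigma>1$, where we truncate $\sigma$ if it is not integrable. Then $\lambda^{2k}\sigma^{*2k}(0)=(2\pi)^{-d}\int(\lambda\hat\sigma)^{2k}\to\infty$, so $\lambda\geq\lambda_*$. ∎

*Proof of Theorem 1.3.* Consider five consecutive times, relabelled $0,\dots,4$. Whatever the state at time $0$, at time $1$ either $I_1=1$ or $I_1\le0$.

If $I_1=1$, the chain stays at $1$ until time $3$ with probability $M_{13}$. If $I_1\le0$, it jumps at time $2$ with probability at least $\varphi(u_2-u_0)$, by Lemma 6.1, and then stays at $2$ at time $3$. After either of these events, it jumps at time $4$ with probability at least $\varphi(u_4-u_2)$. So from every state, $I_4=4$ with probability at least
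$$\epsilon=\varphi(u_2-u_0)\,M_{13}\,\varphi(u_4-u_2).$$
These four steps therefore contract the total variation distance by the factor $1-\epsilon$.

Requiring that $u_2$ is the only neighbour of $u_1$ and is adjacent to $u_3$, we get
$$p(u_1,u_2,u_3)\ge e^{-\lambda}\varphi(u_2-u_1)\varphi(u_3-u_2)(1-\varphi(u_3-u_1)).$$
Hence the integral of $\lambda^4\sigma_1\sigma_2\sigma_3\sigma_4(1-\epsilon)$ over the four increments is at most the left side of (1.4), which we call $\Theta$.

Compare the chains started at times $0$ and $1$, using $b=\lfloor(n-1)/4\rfloor$ consecutive blocks that begin at time $1$. Lemma 6.2 gives
$$\lambda^n\int|\kappa(0,u_1,\dots,u_n)|\,du_1\cdots du_n\le\Big(\lambda\int\sigma\Big)^{n-4b}\Theta^b .$$
The first increment belongs to no block. When $u_n$ is fixed, we can therefore bound $\sigma_1$ by $1$ and integrate over the other increments. This gives a bound $C\Theta^b$ uniformly in $u_n$.

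So $\|g^{\rm piv}\|<\infty$ if $\Theta<1$, and (3.3) at $s=1$ identifies the sum. The last claim follows from Lemma 6.3, since $e^\lambda\Delta$ is nondecreasing in $\lambda$. ∎

### 6.2 Divergence in low dimension

We now drop the normalization and take $\varphi=\mathbf 1_{\{|x|\le1\}}$. We assume $\lambda\ge1$ if $d=1$, and $\lambda\ge\lambda_c/2$ if $d=2$. Constants do not depend on $\lambda$ in this range.

**Lemma 6.4** (Long double connections). *As $\lambda\uparrow\lambda_c$, we have $\int_{|y|\ge10}\sigma\to\infty$.*

*Proof.* For $d=1$, we have $\sigma(y)\to1$ for every $y$. For $d=2$, it suffices by left-continuity to show that the integral is infinite at $\lambda_c$.

At $\lambda_c$, the union of the discs of radius $1/2$ about the points of $\eta$ crosses rectangles of any fixed aspect ratio with probability bounded below, uniformly in scales at least $1$ [1, Theorem 1.1(ii)]. By FKG, for $n\geq10$ it contains with probability at least $c$ a circuit in $[-3n,3n]^2$ surrounding $[-n,n]^2$.

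On this event, $\xi$ has a cycle in $[-3n-1,3n+1]^2$ that winds around $[-n+1,n-1]^2$. Its edges have length at most $1$. So it has at least $n/3$ vertices with first coordinate at most $-n/2$, and at least $n/3$ with first coordinate at least $n/2$. Any two of these are doubly connected, and the Mecke equation gives
$$\lambda_c^2(7n)^2\int_{n\le|y|<10n}\sigma\ge c\,n^2/9 .$$
Sum over $n=10^j$. ∎

Let $\sigma'(y)$ be the probability that $0\Leftrightarrow y$ in $\xi^{0,y}$ and that $\eta$ has a point in the shell $\{1-\varepsilon<|\cdot|\le1\}$.

**Lemma 6.5** (A thin shell). *There is $\varepsilon_0>0$ such that $\varepsilon=\varepsilon_0/\lambda$ satisfies $\sigma'(y)\le\sigma(y)/20$ for all $|y|\ge10$.*

*Proof.* Let $E$ be the event that $\xi^y$ has two paths from $y$ to the ball $B(0,2)$ that meet only at $y$ and have no vertex in $B(0,1)$. It is increasing, it is implied by $0\Leftrightarrow y$, and it is independent of the points in the shell. So $\sigma'(y)\le C\lambda\varepsilon\,\mathbb P(E)$.

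Fix a grid of cubes of diameter $1/10$. Let $H$ be the event that each cube meeting $B(0,3)$ contains at least two points of $\eta$. On $E\cap H$, deleting one vertex cannot separate $0$ from $y$. By FKG, $\sigma(y)\ge\mathbb P(H)\mathbb P(E)\ge c\,\mathbb P(E)$. ∎

*Proof of Theorem 1.4.* Let the increments of $u_0,\dots,u_n$ be alternately *long*, of length at least $10$, and *short*, of length at most $\varepsilon$. Short increments have $\sigma_j=1$.

Suppose the event defining $p(u_i,\dots,u_j)$ occurs, where $j-i\ge2$. Each long increment in this range shares a pivotal point $u_l$ with a short one. On the side of the long increment, the neighbours of $u_l$ cannot be adjacent to the other end of the short increment. They therefore lie in the shell around $u_l$.

The double connections for different increments use disjoint sets of Poisson points. The BK inequality and Lemma 6.5 give
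$$M_{ij}\le20^{-\lfloor(j-i)/2\rfloor}.$$
The numbers $x_l=(M^{-1})_{0l}$ satisfy $x_0=1$ and $x_l=-x_{l-1}-\sum_{j\ge2}x_{l-j}M_{l-j,l}$. Since
$$\sum_{j\ge2}2^{j-1}20^{-\lfloor j/2\rfloor}=\tfrac38<\tfrac12,$$
induction gives $|x_l|\ge\frac12|x_{l-1}|$. By (6.1), $|\kappa|\ge2^{-n}\sigma_1\cdots\sigma_n$ on alternating sequences. Consequently,
$$\lambda g^{\rm piv}\ge\sum_{m\ge1}f^{*m},\qquad f=\tfrac14\lambda^2\,\big(\sigma\mathbf 1_{\{|\cdot|\ge10\}}\big)*\mathbf 1_{B(0,\varepsilon)}.$$
The product of $\lambda$ and the volume of $B(0,\varepsilon)$ is bounded below. By Lemma 6.4, $\int f>1$ when $\lambda$ is close to $\lambda_c$.

The function $f$ is even, and $f*f$ is continuous and positive everywhere. With $h=\mathbf 1_{B(0,1)}$, it follows that for each $x$ there is $c_x>0$ such that
$$f^{*(2m+2)}(x)\ge c_x\int f^{*2m}\cdot(h*h)=\frac{c_x}{(2\pi)^d}\int\hat f^{\,2m}\,\hat h^2\longrightarrow\infty .$$
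This proves the first claim.

For the second claim, let $N(s)$ be the total mass of $S(1,s)$. Then $N(0)=1$, $N'(0)=\lambda\int\sigma$, and $|N|\le\chi$ on the unit disc. Suppose that $\int g^{(k)}$ is bounded in $k$. By (3.3),
$$N(s)\Big(1-\lambda\sum_ks^{k+1}\int g^{(k)}\Big)=1\qquad(|s|<1),$$
so $N$ has no zeros in the disc. Carathéodory's inequality for $\log N$ gives $\lambda\int\sigma\le2\log\chi$. For $d=1$ we have $\chi=2e^\lambda-1$ and $\int\sigma\to\infty$, so this fails for large $\lambda$. ∎

## 7 Discussion

### 7.1 Connections to Jansen, Kolesnikov and Matzke

The graphs in (1.2), and the idea of integrating out the satellites first, come from [10]. There the sum over shell graphs is written as a function of the pivot decomposition. We keep the core $F$ in the notation, since that sum also depends on the parts of $F$ that hang from pivotal points.

In [10, Section 4.4], a sum over the pivot decompositions of a fixed vertex set is bounded by the probability of a single event. The events belonging to different decompositions can occur together, and we have not been able to justify this step. We therefore neither use nor reprove the finiteness of $g^{\rm dec}$ on $(0,\lambda_*)$ for general $\varphi$. The bound $|\kappa|\le\sigma_1\cdots\sigma_n$ from Lemma 6.2 gives the convolution majorant of [10] for $g^{\rm piv}$.

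### 7.2 Connections to other methods

Lemma 4.1 at $z=s=1$, and the use of Wiener's lemma, are due to Last and Ziesche [13]. They study analyticity in $\lambda$, whereas we fix $\lambda$ and deform the size of the core or the number of pivotal points.

Summing a Taylor series after a change of variable is classical [8]. It underlies Barvinok's interpolation method [3], which is applied to Gibbs point processes in [11].

Section 5 follows the scheme of the percolation lace expansion [7, 9] and takes its infrared bound from [9]. Since we control measures on whole clusters, contacts with dangling ends also count. This is why a square diagram appears in place of the triangle.

Lemma 6.2 is a non-Toeplitz form of the Eneström–Kakeya argument. Related bounds on inverses of triangular matrices with monotone entries are given in [4].

### 7.3 Open questions

For the Gilbert graph, we do not decide absolute convergence near $\lambda_c$ in the dimensions between Theorems 1.4 and 1.2. The proof of Theorem 1.4 gives divergence in any dimension in which $\int\sigma=\infty$ at $\lambda_c$. We also leave open whether the unweighted series $\sum_rg_r$ always converges conditionally for $\lambda<\lambda_c$.

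## References

[1] D. Ahlberg, V. Tassion and A. Teixeira. Sharpness of the phase transition for continuum percolation in $\mathbb R^2$. *Probab. Theory Related Fields* 172 (2018).

[2] M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* 36 (1984).

[3] A. Barvinok. *Combinatorics and Complexity of Partition Functions*. Springer, 2016.

[4] K. S. Berenhaut and P. T. Fletcher. On inverses of triangular matrices with monotone entries. *J. Inequal. Pure Appl. Math.* 6 (2005), Article 63.

[5] M. Chebunin and G. Last. On strong sharp phase transition in the random connection model. arXiv:2512.00213.

[6] A. Coniglio, U. De Angelis and A. Forlani. Pair connectedness and cluster size. *J. Phys. A* 10 (1977).

[7] T. Hara and G. Slade. Mean-field critical behaviour for percolation in high dimensions. *Comm. Math. Phys.* 128 (1990).

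[8] G. H. Hardy. *Divergent Series*. Clarendon Press, 1949.

[9] M. Heydenreich, R. van der Hofstad, G. Last and K. Matzke. Lace expansion and mean-field behavior for the random connection model. arXiv:1908.11356.

[10] S. Jansen, L. Kolesnikov and K. Matzke. The direct-connectedness function in the random connection model. *Adv. Appl. Probab.* 55 (2023); arXiv:2010.03826.

[11] M. Jenssen, M. Michelen and M. Ravichandran. Quasipolynomial-time algorithms for Gibbs point processes. arXiv:2209.10453.

[12] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[13] G. Last and S. Ziesche. On the Ornstein–Zernike equation for stationary cluster processes and the random connection model. *Adv. Appl. Probab.* 49 (2017); arXiv:1607.02962.

[14] R. Meester. Equality of critical densities in continuum percolation. *J. Appl. Probab.* 32 (1995).
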